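# A short proof of Bessenrodt's diagonal form for walks around a dissected polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessenrodt found the determinant and a diagonal form, over a ring of Laurent polynomials, of the matrix of weighted walks around a dissected polygon. We give a short, self-contained proof of the full theorem. Each piece of the dissection supports an explicit vector that the matrix annihilates modulo the corresponding diagonal entry. One degree count then yields both the determinant and the diagonal form.

## 1. The theorem and its history

Label the vertices of a convex $n$-gon, $n\ge3$, counterclockwise by $\mathbb Z/n$. Dissect it by noncrossing diagonals into *pieces* $\alpha_1,\dots,\alpha_m$. If the piece $\alpha$ has $d_\alpha$ vertices, then comparing angle sums gives
$$\sum_\alpha (d_\alpha-2)=n-2. \tag{1}$$
Give each piece $\alpha$ an indeterminate $x_\alpha$, and the edge from $k$ to $k+1$ an indeterminate $q_k$. Let $R=\mathbb Z[x_\alpha^{\pm1},q_k^{\pm1}]$ be the ring of Laurent polynomials in all of them. Write $[i,j]$ for the counterclockwise boundary arc from $i$ to $j$, endpoints included.

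For $i\neq j$, a *walk* from $i$ to $j$ chooses, at each interior vertex of $[i,j]$, a piece containing that vertex. Each piece $\alpha$ may be chosen at most $d_\alpha-2$ times. The *weight* of the walk is the product of the $x_\alpha$ over its choices and the $q_k$ over the edges of $[i,j]$. Let $v_{i,j}$ be the total weight of the walks from $i$ to $j$, let $v_{i,i}=0$, and let $W=(v_{i,j})$. Put
$$\varepsilon=\prod_k q_k,\qquad c=\prod_\alpha x_\alpha^{d_\alpha-2},\qquad y_\alpha=\varepsilon c\,x_\alpha^2,\qquad f_\alpha=1+y_\alpha+\dots+y_\alpha^{d_\alpha-2}.$$

**Theorem** (Bessenrodt [2, Theorem 4.4]). *We have*
$$\det W=(-1)^{n-1}\varepsilon\prod_\alpha f_\alpha ,$$
*and there are $P,Q\in \mathrm{GL}_n(R)$ such that*
$$PWQ=\Delta:=\operatorname{diag}(f_{\alpha_1},\dots,f_{\alpha_m},1,\dots,1).$$

Setting all $q_k=1$ gives [2, Theorem 4.1]. Setting all variables to $1$ gives the integer diagonal form $\operatorname{diag}(d_{\alpha_1}-1,\dots,d_{\alpha_m}-1,1,\dots,1)$.

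### Previous proofs

In the unweighted case, Broline, Crowe and Isaacs [4] found the determinant for triangulations. Bessenrodt, Holm and Jørgensen [3] found the determinant and Smith form for $d$-angulations.

The only proof of the full theorem that I know is Bessenrodt's. It has four parts:

1. a complementary symmetry theorem for $W$, proved by an induction with three cases [2, Theorem 3.5];
2. a diagonalization for an undissected polygon [2, Proposition 4.5];
3. a diagonalization of a second family of matrices [2, Proposition 4.8];
4. an induction that removes a boundary piece, reweights an edge, splits $W$ into two blocks by row and column operations, and computes the new block.

Holm and Jørgensen [6, Theorem 3.3] later gave a short gluing formula for determinants of symmetric weak frieze matrices over a field. It yields the unweighted determinant. Cuntz, Holm and Jørgensen [5, Proposition 2.4] extended the formula to nonsymmetric matrices over skew fields. These results do not give a diagonal form over $R$. To apply them to $\det W$, one must still check the Ptolemy relations for walks and evaluate the determinant of a single piece.

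### What is new

The contribution is the proof in Section 2, which needs none of parts 1–4 and no gluing formula. We write down a matrix $Q$, observe that $WQ=G\Delta$ for a matrix $G$ over $R$, and see from degrees that $G$ is invertible. All pieces are treated at once, and the determinant is not evaluated separately even for a single piece.

The idea is easiest to see without weights. On the vertices of a $d$-gonal piece, every row of $W$ reads cyclically
$$A,\ A+B,\ \dots,\ A+B,\ B.$$
So the sum of these $d$ columns is divisible by $d-1$.

Some ingredients are known. Lemma 1 is implicit in [2], and Lemma 2 extends to all pieces a sorting of walks used there for boundary pieces. Both are proved here from the definition. Evaluating a determinant by kernel vectors and degrees is the classical "identification of factors" [7, §2.4]. Degree counts have also been used to prove invertibility in other Smith form problems, for example in [1]. The new step is to attach one kernel vector to each piece and to use these vectors as part of a basis.

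Section 3, which is not needed for the Theorem, derives the other two results of [2] from the same two lemmas.

## 2. The proof

Suppose that $a$ and $b$ are joined by an edge or by a diagonal of the dissection. The *pocket* $D(a,b)$ is the set of pieces with all their vertices in $[a,b]$.

If a piece $\alpha$ has vertices $a_1,\dots,a_d$ in counterclockwise order, the other pieces are partitioned into the pockets $D(a_r,a_{r+1})$, with $r$ taken modulo $d$. Thus a piece containing $a_r$ is either $\alpha$ or belongs to one of the two pockets next to $a_r$.

A walk *exhausts* a piece $\beta$ if it chooses it $d_\beta-2$ times.

**Lemma 1.** *If $a$ and $b$ are joined by an edge or a diagonal of the dissection, there is exactly one walk from $a$ to $b$. It exhausts every piece of $D(a,b)$ and uses no other piece.*

*Proof.* Induct on the length of $[a,b]$. The case $b=a+1$ is trivial. Otherwise $D(a,b)$ consists of a piece $\alpha$ with vertices $a=a_1,\dots,a_d=b$, together with the pockets $D(a_r,a_{r+1})$ for $r<d$. By induction, a walk from $a$ to $b$ is forced between $a_r$ and $a_{r+1}$, and exhausts that pocket there. So only $\alpha$ can be chosen at $a_2,\dots,a_{d-1}$. These choices do form a walk, since the pockets are disjoint and $\alpha$ is chosen exactly $d-2$ times. ∎

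For a piece $\alpha$ with vertices $a_1,\dots,a_d$ in counterclockwise order, put
$$u_r=x_\alpha\, v_{a_r,a_{r+1}},\qquad U_r=u_1\cdots u_{r-1}\quad(U_1=1).$$
By Lemma 1 these are monomials, hence units of $R$, and
$$u_1\cdots u_d=x_\alpha^{d}\,\varepsilon\prod_{\beta\ne\alpha}x_\beta^{d_\beta-2}=y_\alpha. \tag{2}$$

**Lemma 2.** *Let $i$ be any vertex and $\alpha$ any piece. Number the vertices $a_1,\dots,a_d$ of $\alpha$ in the order in which they are met going counterclockwise after leaving $i$, so that $a_d=i$ if $i$ lies on $\alpha$. Then there are $A,B\in R$ with*
$$\Bigl(\frac{v_{i,a_1}}{U_1},\dots,\frac{v_{i,a_d}}{U_d}\Bigr)=(A,\ A+B,\ \dots,\ A+B,\ B). \tag{3}$$

*Proof.* A *hop* from $a_r$ consists of choosing $\alpha$ at $a_r$ and then following the unique walk to $a_{r+1}$. Its weight is $u_r$.

By Lemma 1, a walk from $i$ to $a_r$ exhausts the pockets between $a_1$ and $a_r$, so it must choose $\alpha$ at $a_2,\dots,a_{r-1}$. Hence every walk from $i$ to a vertex of $\alpha$ is, in exactly one way,

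> a walk from $i$ to $a_1$ or $a_2$ that avoids $\alpha$, followed by $j$ hops, where $0\le j\le d-2$.

If $a_d=i$, then $\alpha$ is forced at $a_1$ too, so no walk to $a_2$ avoids $\alpha$. This agrees with $v_{i,i}=0$.

Conversely, every such concatenation is a walk. Indeed, it chooses $\alpha$ exactly $j$ times. The other pieces used by the hop from $a_r$ lie in $D(a_r,a_{r+1})$, so they contain no interior vertex of $[i,a_r]$ and have not been chosen before.

Let $A$ and $u_1B$ be the total weights of the $\alpha$-avoiding walks from $i$ to $a_1$ and to $a_2$, respectively. After hopping, the former contribute $U_rA$ to $v_{i,a_r}$ for $1\le r\le d-1$. The latter contribute $U_rB$ for $2\le r\le d$. ∎

### Proof of the Theorem

**Step 1: a kernel vector for each piece.** Fix a piece $\alpha$ with vertices $a_1,\dots,a_d$ in counterclockwise order, and write $y=y_\alpha$, $f=f_\alpha$. Define the column vector $z=z_\alpha\in R^n$ by
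$$z(a_r)=y^{r-1}/U_r\quad(1\le r\le d),\qquad z(k)=0\quad\text{for $k$ not on }\alpha .$$
Then
$$u_r\,z(a_{r+1})\equiv y\,z(a_r)\pmod f\qquad\text{for all $r$ modulo $d$}. \tag{4}$$
For $r<d$ this is an equality. For $r=d$, equation (2) gives $y\,z(a_d)=y^{d-1}u_d$, and $y^{d-1}\equiv1\pmod f$.

The relations (4) are invariant under cyclic renumbering. So, given a row $i$, we may keep $z$ fixed, pass to the numbering of Lemma 2, and still have $U_r\,z(a_r)\equiv y^{r-1}z(a_1)$. By (3),
$$(Wz)_i\equiv z(a_1)\Bigl(A\sum_{r=1}^{d-1}y^{r-1}+B\sum_{r=2}^{d}y^{r-1}\Bigr)=z(a_1)(A+yB)f\equiv0\pmod f .$$
Thus every entry of $Wz_\alpha$ is divisible by $f_\alpha$.

**Step 2: these vectors extend to a basis.** Reordering the pieces only permutes the entries of $\Delta$. Order them so that each $\alpha_t$ with $t>1$ shares a diagonal with an earlier piece. All earlier pieces then lie on the other side of that diagonal. So each $\alpha_t$ has a vertex $k_t$ that lies on no earlier piece.

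Let $Q$ have columns $z_{\alpha_1},\dots,z_{\alpha_m}$, followed by the standard basis vectors $e_k$ for $k\notin\{k_1,\dots,k_m\}$. The matrix $(z_{\alpha_s}(k_t))_{s,t}$ is triangular with units on its diagonal, so $Q\in\mathrm{GL}_n(R)$. By Step 1,
$$WQ=G\Delta\qquad\text{for some matrix $G$ over $R$}.$$
In particular, $\det W=h\det\Delta$, where $h=\det G/\det Q\in R$.

**Step 3: count degrees.** Grade $R$ by total degree in the $q_k$. For $i\ne j$, the entry $v_{i,j}$ is homogeneous, and its degree is the number of edges of $[i,j]$. This lies between $1$ and $n-1$. So every term of $\det W$ has degree between $n$ and $n(n-1)$. Only the cycle $i\mapsto i+1$ contributes in degree $n$, and it contributes $(-1)^{n-1}\varepsilon$.

On the other hand, $\det\Delta=\prod_\alpha f_\alpha$ has lowest homogeneous component $1$. By (1), its highest degree is $n(n-2)$.

Since $R$ is a domain, lowest components multiply and highest degrees add. So the lowest component of $h$ is $(-1)^{n-1}\varepsilon$, of degree $n$, while the highest degree of $h$ is at most $n(n-1)-n(n-2)=n$. Therefore
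$$h=(-1)^{n-1}\varepsilon ,$$
which is the determinant formula. Moreover, $\det G=h\det Q$ is a unit. So $P=G^{-1}$ lies in $\mathrm{GL}_n(R)$, and $PWQ=\Delta$. ∎

## 3. By-products: symmetry and adjacent minors

We begin with two observations.

First, the proof of Lemma 1 shows that $v_{a_1,a_r}=U_r/x_\alpha$ for $1<r\le d$. So (3) also holds for $i=a_1$, with $A=0$ and $B=1/x_\alpha$. Hence, for any counterclockwise numbering of $\alpha$, it holds for every $i\in[a_d,a_1]$.

Second, fix $i$ and number the vertices of every piece as in Lemma 2. Enter the polygon through the edge $\{i,i+1\}$ and move through the tree of pieces by crossing diagonals. Then each piece is entered through its side $\{a_1,a_d\}$.

Let $g\mapsto\bar g$ be the automorphism of $R$ that inverts every variable.

**Proposition 3** (complementary symmetry, [2, Theorem 3.5 and Corollary 4.3]). *For all $i,j$ we have $v_{j,i}=\varepsilon c\,\overline{v_{i,j}}$.*

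*Proof.* Fix $i$. The claim is trivial for $j=i$. It holds for $j=i+1$ because $v_{i+1,i}=\varepsilon c/q_i$ by Lemma 1.

For any piece and $1<r<d$, put $T_r=u_r\cdots u_{d-1}$. Reflecting the polygon transposes $W$, so (3) and its mirror image give
$$v_{i,a_r}=U_r\,v_{i,a_1}+T_r^{-1}v_{i,a_d},\qquad v_{a_r,i}=U_r^{-1}v_{a_1,i}+T_r\,v_{a_d,i}.$$
Since $U_r$ and $T_r$ are monomials, the claim for $j=a_1$ and $j=a_d$ implies it for $j=a_r$. It therefore spreads through the tree of pieces to every vertex. ∎

**Proposition 4** (adjacent minors, [2, Theorem 5.1]). *Let $M_{i,j}=v_{i,j}v_{i+1,j+1}-v_{i,j+1}v_{i+1,j}$. Then $M_{i,i}=-\varepsilon c$.*

*For $i\ne j$, follow the path of pieces from the edge $\{i,i+1\}$ to the edge $\{j,j+1\}$. If the entry and exit sides of each piece on this path share a vertex (a "zig-zag"), then*
$$M_{i,j}=q_iq_j\prod_{k=i+1}^{j-1}q_k^2\ \prod_\beta x_\beta^{2(d_\beta-2)}.$$
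*Here the first product is over the edges of $[i+1,j]$, and $\beta$ runs over the pieces with at most one vertex in $[j+1,i]$. Otherwise $M_{i,j}=0$.*

*Proof.* First, $M_{i,i}=-v_{i,i+1}v_{i+1,i}=-\varepsilon c$. For $a,b$ as in Lemma 1, put
$$E(a,b)=\frac{v_{i,a}v_{i+1,b}-v_{i,b}v_{i+1,a}}{v_{a,b}}.$$
Then $E(i+1,i)=q_i$ and $M_{i,j}=q_jE(j,j+1)$.

For each piece $\alpha$, both $i$ and $i+1$ lie in $[a_d,a_1]$. So (3) holds for both rows, say with coefficients $A,B$ and $A',B'$. It gives $E(a_1,a_d)=x_\alpha(AB'-BA')$, and
$$E(a_r,a_{r+1})=\begin{cases}E(a_1,a_d)&\text{if } r=1,\\ 0&\text{if }1<r<d-1,\\ U_{d-1}^2\,E(a_1,a_d)&\text{if } r=d-1.\end{cases}$$
Apply this along the path. We get $M_{i,j}=0$ unless the path is a zig-zag. For a zig-zag we get $M_{i,j}=q_iq_j\prod U_{d-1}^2$, with one factor for each piece exited through $\{a_{d-1},a_d\}$.

The arcs $[a_1,a_{d-1}]$ of these pieces tile $[i+1,j]$. By Lemma 1, $U_{d-1}$ is the product of the $q_k$ along that arc, times $x_\beta^{d_\beta-2}$ for the piece itself and for each piece in its pockets along that arc. All these $\beta$ have at most one vertex in $[j+1,i]$.

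Every remaining piece is either a piece of the path exited through $\{a_1,a_2\}$, or lies in a pocket of such a piece along $[a_2,a_d]$. Since $[a_2,a_d]\subseteq[j+1,i]$, it has at least two vertices in $[j+1,i]$. This gives the stated product. ∎

## References

1. I. Argunov, *Special Smith forms of the meander and chromatic-join matrices*, arXiv:2611.35291.
2. C. Bessenrodt, *Conway–Coxeter friezes and beyond: polynomially weighted walks around dissected polygons and generalized frieze patterns*, J. Algebra 442 (2015), 80–103; arXiv:1412.1726. Statement numbers refer to the arXiv version.
3. C. Bessenrodt, T. Holm and P. Jørgensen, *Generalized frieze pattern determinants and higher angulations of polygons*, J. Combin. Theory Ser. A 123 (2014), 30–42.
4. D. Broline, D. W. Crowe and I. M. Isaacs, *The geometry of frieze patterns*, Geom. Dedicata 3 (1974), 171–176.
5. M. Cuntz, T. Holm and P. Jørgensen, *Non-commutative friezes and their determinants, the non-commutative Laurent phenomenon for weak friezes, and frieze gluing*, arXiv:2410.13507.
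6. T. Holm and P. Jørgensen, *Weak friezes and frieze pattern determinants*, Proc. Amer. Math. Soc. 152 (2024); arXiv:2212.11723.
7. C. Krattenthaler, *Advanced determinant calculus*, Sém. Lothar. Combin. 42 (1999), Article B42q.
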